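\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\def\d{\hbox{-}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}

\title{Even pairs and odd pairs of cliques in Berge graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burlet, Maffray, and Trotignon conjectured that every Berge graph on at least two vertices has, in itself or in its complement, an even pair or an odd pair of maximal cliques. We prove this for graphs with no balanced skew-partition, and we disprove it in general: there is a counterexample on $64$ vertices, and every Berge graph is an induced subgraph of a counterexample.
\end{abstract}

\maketitle

\section{Introduction}

We consider only finite graphs without loops or parallel edges, and we write $\overline{G}$ for the complement of $G$. A graph is \emph{perfect} if the chromatic number and the clique number agree on each of its induced subgraphs. By a \emph{path} we always mean an induced path, and by a \emph{hole} an induced cycle with at least four vertices. The \emph{length} of a path or hole is its number of edges, and it is \emph{even} or \emph{odd} according to its length. An \emph{antihole} of $G$ is a hole of $\overline{G}$. Graphs with neither odd holes nor odd antiholes are called \emph{Berge}. By the Strong Perfect Graph Theorem of Chudnovsky, Robertson, Seymour, and Thomas \cite{SPGT}, these are exactly the perfect graphs.

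Two nonadjacent vertices form an \emph{even pair} if no odd path joins them. Fonlupt and Uhry \cite{FU} showed that identifying the vertices of an even pair in a perfect graph preserves perfection and the chromatic number, and Meyniel \cite{Meyniel} showed that no minimal imperfect graph has such a pair. Chudnovsky and Seymour \cite{CSeven} later used even pairs to replace a long part of \cite{SPGT}. However, even pairs do not reach all Berge graphs. Hougardy \cite{Hougardy} proved that if $G$ is the line graph of a $3$-connected bipartite graph, then neither $G$ nor $\overline{G}$ has one.

Burlet, Maffray, and Trotignon \cite{BMT} proposed a companion notion to cover the remaining graphs. Let $K_1$ and $K_2$ be cliques of $G$. A path is \emph{external} from $K_1$ to $K_2$ if it has one end in $K_1$, the other end in $K_2$, and no further vertex in $K_1\cup K_2$. We call $\{K_1,K_2\}$ an \emph{odd pair of cliques} if all such paths are odd. The two cliques are then disjoint, since a common vertex is a path of length zero. It is shown in \cite{BMT} that a perfect graph stays perfect when all edges are added between the cliques of an odd pair. Two disjoint parts of one clique always form an odd pair, so the interest lies in cliques that are maximal under inclusion.

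\begin{conj}[\cite{BMT}]\label{conj}
If $G$ is a Berge graph with at least two vertices, then one of $G,\overline{G}$ has an even pair or an odd pair of maximal cliques.
\end{conj}

The conjecture was verified in \cite{BMT} for the basic classes of \cite{SPGT}: bipartite graphs, their line graphs, the complements of both, and double split graphs. We know of no later work on it, but Berge graphs without even pairs have been studied further. Thomas conjectured that the Berge graphs $G$ with no even pair in $G$ or $\overline{G}$ can be built explicitly from basic pieces by simple operations (see \cite{Trotignon}). In this direction, Chudnovsky and Seymour \cite{CSthree} proved that a $3$-connected Berge graph with clique number at most three, no even pair, and no clique cutset is the line graph of a bipartite graph or the complement of one. They also found a Berge graph with no even pair that resists the known constructions (see again \cite{Trotignon}).

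Our main result is that Conjecture~\ref{conj} is false.

\begin{theorem}\label{thm:main}
Let $t\geq 2$ be an integer.
\begin{enumerate}
\item There is a $t$-connected counterexample to Conjecture~\ref{conj} with $32t$ vertices and clique number five.
\item Every Berge graph is an induced subgraph of a $t$-connected counterexample to Conjecture~\ref{conj}.
\end{enumerate}
\end{theorem}

By the first statement, the theorem of \cite{CSthree} does not extend to clique number five, however much connectivity is assumed. By the second, a construction of the kind conjectured by Thomas would yield every Berge graph after deleting vertices. We also identify a decomposition that all counterexamples must have; it is defined in Section~\ref{sec:tri}.

\begin{theorem}\label{thm:nobsp}
Conjecture~\ref{conj} holds for every Berge graph with no balanced skew-partition.
\end{theorem}

Our method comes from Abrishami, Chudnovsky, and Tang \cite{ACT}, who found even pairs in non-complete Berge graphs with no balanced skew-partition, no odd prism, and no antihole of length at least six. They cut the graph along $2$-joins, using the trigraph blocks of Chudnovsky, Trotignon, Trunck, and Vu\v{s}kovi\'c \cite{CTTV}, and look for an even pair that avoids the marker of a basic block, because such a pair survives in the whole graph. For Theorem~\ref{thm:nobsp} we carry odd pairs of cliques, and even pairs of the complement, through the same induction. The proof shows what a counterexample has to do. We start from a block in which every even pair meets the marker, and we join copies of it so that no clique inside a copy remains maximal.

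Section~\ref{sec:tri} collects the definitions and the known results on trigraphs. Section~\ref{sec:basic} treats basic trigraphs, and Section~\ref{sec:nonbasic} treats $2$-joins and proves Theorem~\ref{thm:nobsp}. In Section~\ref{sec:counter} we construct the counterexamples. In Section~\ref{sec:embed} we show how to destroy all even pairs of a Berge graph by adding vertices, and we deduce Theorem~\ref{thm:main}. The proofs in the last two sections use neither trigraphs nor any cited result.

\section{Trigraphs}\label{sec:tri}

Trigraphs were introduced by Chudnovsky \cite{trigraphs}, and our terminology is that of \cite{ACT,CTTV}. A \emph{trigraph} $T$ is a finite set $V(T)$ of vertices in which each pair of distinct vertices is declared to be a \emph{strong edge}, a \emph{strong antiedge}, or a \emph{switchable pair}. The vertices of a strong edge are \emph{strongly adjacent}, and those of a strong antiedge are \emph{strongly antiadjacent}. Two vertices are \emph{adjacent}, or \emph{neighbors}, if they are not strongly antiadjacent, and \emph{antiadjacent} if they are not strongly adjacent. We write $N(v)$ for the set of neighbors of $v$. A graph is a trigraph without switchable pairs.

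The \emph{complement} $\overline{T}$ is obtained by exchanging strong edges with strong antiedges. The \emph{full realization} of $T$ is the graph whose edges are the adjacent pairs. For $X\subseteq V(T)$, we write $T|X$ for the trigraph induced on $X$, and $T\setminus X$ for $T|(V(T)\setminus X)$. Connectivity and components are taken in the full realization. The terms \emph{anticonnected} and \emph{anticomponent} refer to the same notions in $\overline{T}$. A set $X$ is \emph{(strongly) complete} to a disjoint set $Y$ if each vertex of $X$ is (strongly) adjacent to each vertex of $Y$, and \emph{(strongly) anticomplete} is defined in the same way. A \emph{(strong) clique} is a set of pairwise (strongly) adjacent vertices.

A \emph{path} of $T$ is a sequence of distinct vertices in which consecutive vertices are adjacent and all other pairs are antiadjacent. Its \emph{interior} consists of the vertices other than its ends. Holes are defined likewise from cyclic sequences of at least four vertices, and $T$ is \emph{Berge} if neither $T$ nor $\overline{T}$ has an odd hole. An \emph{even pair} of $T$ is a strong antiedge whose vertices are joined by no odd path. External paths and odd pairs of cliques are defined as for graphs.

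\subsection{Basic Trigraphs}
A trigraph $T$ is \emph{bipartite} if its full realization is bipartite. It is a \emph{line trigraph} if its full realization is the line graph of a bipartite graph and all of its cliques with three or more vertices are strong. It is \emph{doubled} if $V(T)$ has a partition $(X,Y)$, with empty parts allowed, such that:
\begin{itemize}
\item the components of $T|X$ and the anticomponents of $T|Y$ have at most two vertices each;
\item no switchable pair meets both $X$ and $Y$; and
\item each vertex of $Y$ has exactly one neighbor in each two-vertex component of $T|X$, and each vertex of $X$ has exactly one neighbor in each two-vertex anticomponent of $T|Y$.
\end{itemize}
We call $T$ \emph{basic} if it is doubled, or if one of $T,\overline{T}$ is bipartite or a line trigraph.

\subsection{Decompositions}
A \emph{balanced skew-partition} of $T$ is a partition $(A,B)$ of $V(T)$ such that $A$ is not connected, $B$ is not anticonnected, no odd path of $T$ of length greater than one has its ends in $B$ and its interior in $A$, and no odd path of $\overline{T}$ of length greater than one has its ends in $A$ and its interior in $B$. Thus $T$ has a balanced skew-partition if and only if $\overline{T}$ does.

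The next decomposition goes back to Cornu\'ejols and Cunningham \cite{CC}. A \emph{$2$-join} of $T$ is a partition $(X_1,X_2)$ of $V(T)$, where each $X_i$ is the disjoint union of sets $A_i,B_i,C_i$ with $A_i,B_i\neq\emptyset$, such that:
\begin{itemize}
\item $A_1$ is strongly complete to $A_2$, $B_1$ is strongly complete to $B_2$, and all other pairs between $X_1$ and $X_2$ are strong antiedges; and
\item for $i=1,2$, we have $|X_i|\geq 3$, and if $|A_i|=|B_i|=1$, then the full realization of $T|X_i$ is not a path of length two containing the vertices of $A_i$ and $B_i$.
\end{itemize}
The $2$-join is \emph{proper} if each component of $T|X_i$ meets $A_i$ and $B_i$, for $i=1,2$.

\begin{theorem}[\cite{CTTV}]\label{thm:parity}
For a proper $2$-join of a Berge trigraph, the paths from $A_1$ to $B_1$ with interior in $C_1$ and the paths from $A_2$ to $B_2$ with interior in $C_2$ all have the same parity.
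\end{theorem}

We call the $2$-join \emph{odd} or \emph{even} accordingly. The \emph{block} $T_1$ consists of $T|X_1$ and a new path, called the \emph{marker}, which is $a\d b$ if the $2$-join is odd and $a\d c\d b$ if it is even. Consecutive vertices of the marker form switchable pairs, $a$ is strongly complete to $A_1$, and $b$ is strongly complete to $B_1$. All other pairs containing a marker vertex are strong antiedges.

Let $D(T)$ be the set of vertices of $T$ that lie in a switchable pair. Let $\mathcal{F}$ be the class of Berge trigraphs $T$ such that either $T$ has at most one switchable pair, or $T$ has exactly two switchable pairs $ac,cb$ and, in one of $T,\overline{T}$, the pair $ab$ is a strong antiedge and $N(c)=\{a,b\}$. This class is closed under complementation. It is contained in the class called $\mathcal{F}$ in \cite{CTTV}, so the following results apply to it.

\begin{theorem}[\cite{CTTV}]\label{thm:decomp}
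Let $T\in\mathcal{F}$ have no balanced skew-partition.
\begin{enumerate}
\item Either $T$ is basic, or one of $T,\overline{T}$ has a proper $2$-join.
\item If $(X_1,X_2)$ is a proper $2$-join of $T$, then $|X_1|,|X_2|\geq 4$, and the block $T_1$ is Berge and has no balanced skew-partition.
\end{enumerate}
\end{theorem}

\section{Odd Pairs of Cliques in Basic Trigraphs}\label{sec:basic}

We say that a trigraph $T$ has a \emph{witness} if one of the following holds:
\begin{itemize}
\item[(W1)] $T$ has an even pair disjoint from $D(T)$.
\item[(W2)] $T$ has an odd pair of maximal cliques, both disjoint from $D(T)$, and some vertex outside $D(T)$ has no neighbor in $D(T)$.
\end{itemize}
Conjecture~\ref{conj} asserts that $G$ or $\overline{G}$ has a witness. The last condition of (W2) is automatic for graphs. Its purpose is to exclude odd pairs of cliques in the complement of a block, since these cliques need not be maximal in the complement of the original trigraph.

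Call $T$ \emph{marked} if it is the block $T_1$ of a proper $2$-join of a Berge trigraph, where $|X_1|\geq 4$ and $X_1$ contains no switchable pair. Then $D=D(T)$ is the vertex set of the marker, and:
\begin{itemize}
\item[(M1)] at least four vertices lie outside $D$, and each of them has a neighbor outside $D$;
\item[(M2)] no vertex outside $D$ is adjacent to both $a$ and $b$;
\item[(M3)] if $|D|=3$, then some vertex outside $D$ has no neighbor in $D$.
\end{itemize}
Indeed, $A_1$ and $B_1$ are disjoint and every component of $T|X_1$ meets both, which gives (M1) and (M2). If the $2$-join is even, then no edge joins $A_1$ to $B_1$, so $C_1\neq\emptyset$, which gives (M3). This section is devoted to the following theorem.

\begin{theorem}\label{thm:basic}
Let $T$ be a basic trigraph that is either marked or a graph with at least three vertices. Then one of $T,\overline{T}$ has a witness.
\end{theorem}

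For the rest of the section, $T$ is marked or a graph with at least three vertices, and $D=D(T)$.

\subsection{Bipartite Trigraphs and Simplicial Vertices}
A vertex $x$ is \emph{simplicial} if $N(x)$ is a clique.

\begin{prop}\label{prop:easy}
If one of $T,\overline{T}$ is bipartite, or if $T$ has a simplicial vertex outside $D$, then one of $T,\overline{T}$ satisfies {\rm (W1)}.
\end{prop}

\begin{proof}
At least three vertices lie outside $D$. In a bipartite trigraph two of them are on the same side, and these form an even pair. Now let $x\notin D$ be simplicial. If $x$ has no neighbor outside $D$, then $D=\emptyset$ by (M1), so $x$ is isolated and forms an even pair with any other vertex. Otherwise, let $y\notin D$ be a neighbor of $x$. In $\overline{T}$, every neighbor of $y$ is strongly adjacent to $x$. Hence every path of $\overline{T}$ from $y$ to $x$ has length two, and $\{x,y\}$ is an even pair of $\overline{T}$.
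\end{proof}

\subsection{Line Trigraphs and Their Complements}
The cliques chosen in this subsection and the next are those used for graphs in \cite{BMT}. What has to be checked is that they can be kept away from the marker.

\begin{prop}\label{prop:line}
If one of $T,\overline{T}$ is a line trigraph, then one of $T,\overline{T}$ has a witness.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:easy}, we may assume that neither $T$ nor $\overline{T}$ is bipartite, and that $T$ has no simplicial vertex outside $D$.

Consider any line trigraph $L$, and view its vertices as the edges of a bipartite graph. As observed in \cite{ACT}, the common end of two edges that form a switchable pair has degree two, because cliques of size three are strong. Suppose that $ab$ is the only switchable pair of $L$. Then $a$ and its neighbors other than $b$ form a strong clique, and so do $b$ and its neighbors other than $a$. Consequently:
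\begin{equation}\label{eq:cobip}
\text{if $D(L)=\{a,b\}$ and every other vertex is adjacent to $a$ or $b$, then $\overline{L}$ is bipartite.}
\end{equation}

Suppose that $T$ is marked and $\overline{T}$ is a line trigraph. Since $D$ is a clique of $\overline{T}$ that is not strong, $|D|=2$. By (M2), we can apply \eqref{eq:cobip} to $\overline{T}$, so $T$ is bipartite, a contradiction. If $T$ is a graph, the statement is symmetric in $T$ and $\overline{T}$. So it suffices to treat the case where $T$ is a line trigraph. Some vertex outside $D$ has no neighbor in $D$: this is trivial if $D=\emptyset$, it follows from \eqref{eq:cobip} if $|D|=2$, and it is (M3) if $|D|=3$.

Let $H$ be a bipartite graph without isolated vertices whose line graph is the full realization of $T$. Let $U$ be the set of vertices of $H$ incident with no edge of $D$. Every vertex of $U$ has degree at least two, for otherwise its edge is a simplicial vertex of $T$. We claim that two vertices of $U$ lie on the same side of $H$. This is clear if $D=\emptyset$. Otherwise, let $r$ and $s$ be the ends of $a$ and $b$, respectively, that lie on no other edge of $D$. All edges outside $D$ have both ends in $U\cup\{r,s\}$, and by (M1) there are at least four of them. If the claim fails, these edges form a cycle of length four, and $U$ has one vertex on each side. Then $rs$ is an edge outside $D$, contrary to (M2). This proves the claim.

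Let $h_1,h_2\in U$ be distinct vertices on the same side, which we call the left side, and let $K_i$ be the set of edges at $h_i$. Since $H$ has no triangle and $|K_i|\geq 2$, these are maximal cliques of $T$. They are disjoint from each other and from $D$. Label an adjacent pair of $T$ \emph{left} or \emph{right} according to the side of its common end in $H$. The labels alternate along every path of $T$, since otherwise three consecutive vertices would form a strong clique. An external path from $K_1$ to $K_2$ begins and ends with a right pair, so it is odd. Thus $T$ satisfies (W2).
\end{proof}

\subsection{Doubled Trigraphs}

\begin{prop}\label{prop:doubled}
If $T$ is doubled, then one of $T,\overline{T}$ has a witness.
\end{prop}

\begin{proof}
Again we may assume that Proposition~\ref{prop:easy} does not apply. Let $(X,Y)$ be as in the definition. If $D\neq\emptyset$, then $D$ lies in $X$ or in $Y$ and is both connected and anticonnected. So $D=\{a,b\}$ is a component of $T|X$ or an anticomponent of $T|Y$. In the second case $Y=D$ by (M2), and then $(N(a),N(b))$ is a bipartition of $T$, a contradiction. Hence $D\subseteq X$. If $X=D$, then $\overline{T}$ is bipartite: for $D=\emptyset$ its components have at most two vertices, and for $D=\{a,b\}$ the neighborhoods of $a$ and $b$ in $\overline{T}$ form a bipartition.

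So there is a vertex $x_1\in X\setminus D$, and it has no neighbor in $D$. For every $x\in X$, the set $N(x)\cap Y$ is a clique. As no vertex outside $D$ is simplicial, $x_1$ has a neighbor $x_2\in X\setminus D$, and both $x_1$ and $x_2$ have neighbors in $Y$. Put $K_i=\{x_i\}\cup(N(x_i)\cap Y)$. These cliques partition $Y\cup\{x_1,x_2\}$. The only neighbor of $x_1$ outside $K_1$ is $x_2$, which is not complete to $K_1$. So $K_1$ is maximal, and likewise $K_2$.

Let $P$ be an external path from $K_1$ to $K_2$ of length greater than one. Its interior lies in a component of $T|X$ other than $\{x_1,x_2\}$. Thus $P$ has length at most three, and its ends are antiadjacent vertices of $Y$. No vertex of $X$ is adjacent to both of them, so $P$ has length three. Hence $T$ satisfies (W2).
\end{proof}

Theorem~\ref{thm:basic} follows from Propositions~\ref{prop:easy}, \ref{prop:line}, and \ref{prop:doubled}.

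\section{Odd Pairs of Cliques in Non-Basic Trigraphs}\label{sec:nonbasic}

\subsection{Paths and Blocks}
The first part of the next proposition is the argument that lifts even pairs in \cite[Section~5]{ACT}, in a form that also applies to external paths. The second part deals with the complement.

\begin{prop}\label{prop:lift}
Let $(X_1,X_2)$ be a proper $2$-join of a Berge trigraph $T$, and let $u,v\in X_1$.
\begin{enumerate}
\item For every path $P$ of $T$ from $u$ to $v$, there is a path of $T_1$ from $u$ to $v$ with the same parity and the same vertices in $X_1$ as $P$.
\item For every path $P$ of $\overline{T}$ from $u$ to $v$ of length at least three, there is a path of $\overline{T_1}$ from $u$ to $v$ of the same length.
\end{enumerate}
\end{prop}

\begin{proof}
(1) An \emph{excursion} is a maximal subpath of $P$ in $X_2$. Let $Q$ be an excursion. If the vertices just before and just after $Q$ are both in $A_1$, then $Q$ is a single vertex of $A_2$, and similarly for $B_1$. Otherwise one of them is in $A_1$ and the other is in $B_1$, and $Q$ is a path between $A_2$ and $B_2$ with interior in $C_2$.

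We claim that $P$ has at most one vertex in $A_2$ and at most one in $B_2$. Suppose it has two in $A_2$. They lie in different excursions $Q,Q'$, with $Q$ first. Now $P$ meets $A_1$, and each of its vertices in $A_1$ is strongly adjacent to both of them. So $P$ has just one vertex in $A_1$, and this vertex lies between $Q$ and $Q'$. Hence the vertex $s$ before $Q$ and the vertex after $Q'$ are in $B_1$. The last vertex of $Q'$ is then in $B_2$ and strongly adjacent to $s$, a contradiction. The claim follows by symmetry.

If some excursion runs between $A_2$ and $B_2$, then it is the only excursion, and we replace it by the marker, which has the same parity. Otherwise we replace the vertex of $P$ in $A_2$ by $a$ and the vertex of $P$ in $B_2$ by $b$, when they exist. This gives a path because $a$ and $b$ are antiadjacent.

(2) In $\overline{T}$, every vertex of $C_2$ is strongly adjacent to $u$ and $v$, so $P$ avoids $C_2$. Again $P$ has at most one vertex in each of $A_2$ and $B_2$. If $P$ avoids $C_1$, this follows from the proof of the claim above, since among the remaining vertices the only edges of $\overline{T}$ between $X_1$ and $X_2$ are all those from $A_1$ to $B_2$ and from $B_1$ to $A_2$. Suppose instead that $P$ contains $z\in C_1$. Every vertex of $P$ in $X_2$ is then next to $z$ on $P$. Suppose there are two, say $p,p'$, and that both are in $A_2$ or both are in $B_2$. The other vertex next to $p$ on $P$ lies in $X_1$, so it is strongly adjacent to $p'$ in $\overline{T}$, a contradiction.

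Replace the vertex of $P$ in $A_2$ by $a$ and the vertex of $P$ in $B_2$ by $b$, when they exist. Only the pair $ab$ needs to be checked. If the $2$-join is odd, this pair is switchable. If it is even, then $A_2$ is strongly complete to $B_2$ in $\overline{T}$, and $ab$ is a strong edge of $\overline{T_1}$. In both cases we obtain a path.
\end{proof}

\subsection{Lifting a Witness}

\begin{theorem}\label{thm:induct}
Let $T\in\mathcal{F}$ have no balanced skew-partition. If one of $T,\overline{T}$ has a proper $2$-join, then one of $T,\overline{T}$ has a witness.
\end{theorem}

\begin{proof}
We use induction on $|V(T)|$. Passing to the complement if necessary, let $(X_1,X_2)$ be a proper $2$-join of $T$. No switchable pair meets both sides, so we may assume that $D(T)\subseteq X_2$. By Theorem~\ref{thm:decomp}(2), the block $T_1$ is marked, belongs to $\mathcal{F}$, has no balanced skew-partition, and has fewer vertices than $T$. By Theorem~\ref{thm:decomp}(1), either Theorem~\ref{thm:basic} or the induction hypothesis applies to $T_1$. So one of $T_1,\overline{T_1}$ has a witness.

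By Proposition~\ref{prop:lift}, an even pair of $T_1$ contained in $X_1$ is an even pair of $T$, and an even pair of $\overline{T_1}$ contained in $X_1$ is an even pair of $\overline{T}$. Such a pair is disjoint from $D(T)$. By (M2), every vertex of $X_1$ is adjacent to $a$ or $b$ in $\overline{T_1}$, so $\overline{T_1}$ does not satisfy (W2).

We may therefore assume that $T_1$ satisfies (W2), with cliques $K_1,K_2\subseteq X_1$. They form an odd pair in $T$ by Proposition~\ref{prop:lift}(1). If a vertex of $X_2$ were complete to $K_i$, then $a$ or $b$ would be complete to $K_i$ in $T_1$. So both cliques are maximal in $T$. Finally, the last condition of (W2) says that $C_1\neq\emptyset$, and a vertex of $C_1$ has no neighbor in $D(T)\subseteq X_2$. Thus $T$ satisfies (W2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nobsp}]
Let $G$ be a Berge graph with at least two vertices and no balanced skew-partition. If $G$ has exactly two vertices, they form an even pair of $G$ or of $\overline{G}$. Otherwise, since $G\in\mathcal{F}$, Theorems~\ref{thm:decomp}(1), \ref{thm:basic}, and \ref{thm:induct} show that one of $G,\overline{G}$ has a witness.
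\end{proof}

\section{Berge Graphs with No Witness}\label{sec:counter}

From here on we work only with graphs. A set of vertices is \emph{homogeneous} if every vertex outside it is complete or anticomplete to it. We use two elementary facts about a hole or antihole $K$ of length at least five. First, a homogeneous set either contains $K$ or has at most one vertex in $K$. Second, if $K$ is an antihole of length at least seven, then the neighborhood in $K$ of each vertex contains a path of length three. Note also that an antihole of length five is a hole.

An edge $xy$ of $G$ is \emph{central} if $G$ has a path $x'\d x\d y\d y'$. In that case $x\d y'\d x'\d y$ is a path of $\overline{G}$, so $\{x,y\}$ is not an even pair of $\overline{G}$.

\subsection{The Piece}
Let $F$ be the graph on eight vertices that consists of the hole
\[
b_1\d c_1\d c_2\d c_3\d c_4\d b_2\d b_1,
\]
two further vertices $a_1,a_2$, and the edges $a_1a_2$, $a_1c_1$, $a_1c_2$, $a_2c_3$, $a_2c_4$. Put $A=\{a_1,a_2\}$, $B=\{b_1,b_2\}$, and $C=\{c_1,c_2,c_3,c_4\}$. We call the cliques $A$ and $B$ the \emph{ports} of $F$. There is an automorphism of $F$ exchanging $a_1$ with $a_2$, $b_1$ with $b_2$, and $c_k$ with $c_{5-k}$.

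\begin{prop}\label{prop:F}
The graph $F$ has the following properties.
\begin{enumerate}
\item It has no odd hole, and every path from $A$ to $B$ with interior in $C$ is even.
\item Let $x\in V(F)$, and let $R=A$ if $x\in B$ and $R=B$ otherwise. There are two paths of different parity from $x$ to $R$, each meeting $R$ only in its last vertex. If $x\in C$, both avoid $A$.
\item Every pair of nonadjacent vertices other than $\{b_1,c_4\}$ and $\{b_2,c_1\}$ is joined by an odd path.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A hole that meets $A$ contains $A$, and so it is $a_1\d c_2\d c_3\d a_2\d a_1$ or $a_1\d c_1\d b_1\d b_2\d c_4\d a_2\d a_1$. The only other hole is $F\setminus A$. Up to symmetry, the paths in question are $a_1\d c_1\d b_1$ and $a_1\d c_2\d c_3\d c_4\d b_2$.

(2) From $c_k$, the two directions around $F\setminus A$ give paths of lengths $k$ and $5-k$. From $a_1$, take $a_1\d c_1\d b_1$ and $a_1\d a_2\d c_4\d b_2$. From $b_1$, take $b_1\d c_1\d a_1$ and $b_1\d b_2\d c_4\d a_2$.

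(3) A nonneighbor of $a_1$ can be reached from $a_1$ by stepping to either of $c_1,c_2$ and following $F\setminus A$ away from the other. The two lengths add up to seven, so one is odd. Opposite vertices of $F\setminus A$ are joined by a path of length three. Up to symmetry, the remaining pairs are the ends of $c_1\d a_1\d a_2\d c_3$ and of $b_1\d b_2\d c_4\d a_2\d a_1\d c_2$.
\end{proof}

Attaching a marker $a\d c\d b$ to the ports of $F$ gives a line trigraph, in which the two exceptional pairs are also joined by odd paths. So every even pair of this block meets the marker. The two triangles of $F$ do form an odd pair of maximal cliques there, and by Proposition~\ref{prop:lift} they still do when $F$ is attached to a Berge graph by a proper $2$-join. We therefore give each copy of $F$ some neighbors that are complete to the whole copy.

\subsection{The Construction}
Let $t\geq 2$, and let $J$ be a Berge graph, possibly with no vertices, such that neither $J$ nor $\overline{J}$ has an even pair. For $i\in\mathbb{Z}_{4t}$, let $F^i$ be a copy of $F$, with corresponding sets $A^i,B^i,C^i$. The graph $G=G_t(J)$ is obtained from the disjoint union of these copies and $J$ by adding edges so that:
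\begin{itemize}
\item $B^i$ is complete to $F^{i+1}$, for every $i$;
\item $A^i$ is complete to $F^{i+d}$, for every $i$ and every odd $d$ with $3\leq d\leq 2t-1$; and
\item $A^i$ is complete to $J$, for every odd $i$.
\end{itemize}
In the smallest case there are eight copies of $F$ and nothing else, with $B^i$ complete to $F^{i+1}$ and $A^i$ complete to $F^{i+3}$.

If $J$ has a vertex, we write $F^\infty=J$ and regard $\infty$ as one more even index. The graphs $F^i$ are the \emph{pieces} of $G$, and we identify them with their vertex sets. An edge between two pieces is a \emph{cross edge}. Write $i\to j$ if one of the three rules makes a port of $F^i$ complete to $F^j$; in particular $i\neq\infty$. The following properties are immediate from the rules.
\begin{itemize}
\item[(P1)] Distinct pieces whose indices have the same parity are anticomplete. If $i$ and $j$ have different parity, then exactly one of $i\to j$ and $j\to i$ holds. If $i\to j$, then the edges between $F^i$ and $F^j$ are exactly those from one port of $F^i$ to all of $F^j$.
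\item[(P2)] For every index $j$, there are at least $t$ indices $i$ with $i\to j$.
\item[(P3)] A union of pieces is connected whenever both parities occur among their indices.
\end{itemize}

\begin{prop}\label{prop:par}
Every hole of $G$ is even. A path of $G$ is even if its first and last edges are cross edges and its ends lie in pieces whose indices have the same parity.
\end{prop}

\begin{proof}
No piece contains an odd hole. So let $P$ be a hole with a cross edge, or a path as in the statement. By (P1), $P$ has an even number of cross edges. Deleting them leaves a collection of paths, each within a piece, and it suffices to show that these are even.

Let $Q\subseteq F^i$ be one of them, with at least one edge. Then $Q$ is preceded and followed on $P$ by vertices $s,s'$ outside $F^i$. By (P1), the neighborhood in $F^i$ of each of $s,s'$ is a port or all of $F^i$. If $s=s'$, then $P$ is a hole, and $s$ is adjacent to the two nonadjacent ends of $Q$ but not to its interior, which is impossible. So $s\neq s'$, and each of them has exactly one neighbor in $Q$. It follows that $i\neq\infty$, that one port meets $Q$ just in its first vertex, and that the other port meets $Q$ just in its last vertex. By Proposition~\ref{prop:F}(1), $Q$ is even.
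\end{proof}

\begin{prop}\label{prop:berge}
The graph $G$ is Berge and $t$-connected.
\end{prop}

\begin{proof}
Suppose that $G$ is not Berge. By Proposition~\ref{prop:par}, it has an odd antihole $K$ of length at least seven. Let $x\in C^i$. The neighbors of $x$ outside $F^i$ induce a matching, and they are complete to the three neighbors of $x$ in $F^i$. A path of length three is anticonnected, so $N(x)$ contains no such path, and $x\notin K$. Once all the sets $C^i$ are deleted, $J$ and all ports are homogeneous. Since $J$ is Berge, $K$ has at most one vertex in each of these sets. As $A^i$ is anticomplete to $B^i$, every edge of $G$ within $K$ is a cross edge. But the cross edges form a bipartite graph and $K$ contains a triangle, a contradiction.

Now delete fewer than $t$ vertices from $G$. The pieces that lose no vertex have a connected union by (P3), and by (P2) every remaining vertex has a neighbor in this union. So $G$ is $t$-connected.
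\end{proof}

\subsection{Even Pairs}

\begin{prop}\label{prop:noeven}
Neither $G$ nor $\overline{G}$ has an even pair.
\end{prop}

\begin{proof}
Let $x\in F^i$ and $y\in F^j$ be distinct and nonadjacent. We find an odd path between them. If $i=j=\infty$, there is one in $J$. Otherwise, exchanging $x$ and $y$ if necessary, we may assume that $i\neq\infty$ and that $j\to i$ does not hold. Let $B'=F^{i+1}$, let $A'$ be the union of the other pieces $F^k$ with $i\to k$, and let $E$ be the union of the pieces $F^k$ such that $k\neq i$ has the parity of $i$. Then $y$ lies in $F^i\cup E\cup A'\cup B'$. The edges between $F^i$ and $E\cup A'\cup B'$ are exactly those from $A^i$ to $A'$ and from $B^i$ to $B'$, as in a $2$-join. By (P3), the sets $E\cup A'$, $E\cup B'$, and $E\cup A'\cup B'$ are connected.

\textbf{Case 1: $j\neq i$.} Choose a shortest path $Q$ as follows.
\begin{itemize}
\item If $x\in C^i$, let $Q$ go from $B'$ to $y$ within $E\cup A'\cup B'$.
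\item If $x\in A^i$, then $y\notin A'$; let $Q$ go from $B'$ to $y$ within $E\cup B'$.
\item If $x\in B^i$, then $y\notin B'$; let $Q$ go from $A'$ to $y$ within $E\cup A'$.
\end{itemize}
Let $P$ be either of the paths from $x$ given by Proposition~\ref{prop:F}(2). The only edge between $P$ and $Q$ joins the last vertex of $P$ to the first vertex of $Q$. So there are paths of both parities from $x$ to $y$.

\textbf{Case 2: $j=i$.} By Proposition~\ref{prop:F}(3) and symmetry, we may assume that $x=b_1$ and $y=c_4$ in $F^i$. Let $Q$ be a shortest path from $B'$ to $A'$ within $E\cup A'\cup B'$. The path $b_1\d Q\d a_2$ is even by Proposition~\ref{prop:par}, so $b_1\d Q\d a_2\d c_4$ is an odd path. This proves that $G$ has no even pair.

We turn to $\overline{G}$. The ends of an edge of $J$ are joined by an odd path of $\overline{J}$, so it suffices to show that every other edge of $G$ is central. Let $i\neq\infty$. The edges of the hole $F^i\setminus A^i$ are central. Up to symmetry, the other edges of $F^i$ are the middle edges of
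\[
c_1\d a_1\d a_2\d c_3,\qquad z\d a_1\d c_1\d b_1,\qquad z\d a_1\d c_2\d c_3,
\]
where $z\in F^{i+3}$. Finally, let $xy$ be a cross edge with $x\in F^i$, $y\in F^j$, and $i\to j$. Let $x'$ be a neighbor of $x$ in $C^i$. By (P2), $y$ has a neighbor $y'$ in a piece $F^k$ with $k\to j$ and $k\neq i$. By (P1), $x'\d x\d y\d y'$ is a path.
\end{proof}

\subsection{Odd Pairs of Cliques}
By (P1), a clique of $G$ meets at most two pieces, and by (P2), no clique within one piece is maximal. Hence each maximal clique of $G$ consists, for some $i\to j$, of the port of $F^i$ that is complete to $F^j$ together with a maximal clique of $F^j$. In particular, $G$ has clique number five if $J$ has no vertices.

\begin{prop}\label{prop:noodd}
Neither $G$ nor $\overline{G}$ has an odd pair of maximal cliques.
\end{prop}

\begin{proof}
Let $K_1,K_2$ be disjoint maximal cliques of $G$. For $h=1,2$, let $p_h,q_h$ be the indices of the two pieces that meet $K_h$, named so that $p_1$ and $p_2$ have the same parity. Two maximal cliques meeting the same two pieces share a port, so $(p_1,q_1)\neq(p_2,q_2)$. We claim that, after possibly exchanging the letters $p$ and $q$,
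\begin{equation}\label{eq:choice}
p_1\neq p_2,\text{ and for $h=1,2$ there is an index $k_h\notin\{q_1,q_2\}$ with $k_h\to p_h$.}
\end{equation}
We may certainly assume that $p_1\neq p_2$. Suppose that $k_1$, say, does not exist. By (P2), we have $q_1\neq q_2$, $q_1\to p_1$, and $q_2\to p_1$. Then $p_1\to q_h$ fails for $h=1,2$, so by (P2) there is an index $k\notin\{p_1,p_2\}$ with $k\to q_h$. Thus \eqref{eq:choice} holds after the exchange.

Choose $x_h\in K_h\cap F^{p_h}$. By (P1), $x_1$ and $x_2$ are nonadjacent. Let $R$ be the union of the pieces with indices outside $\{p_1,p_2,q_1,q_2\}$. There are at least four indices of each parity, so $R$ is connected by (P3). Both $x_1$ and $x_2$ have neighbors in $R$ by \eqref{eq:choice}. Hence there is a path from $x_1$ to $x_2$ with interior in $R$. It is external from $K_1$ to $K_2$, and it is even by Proposition~\ref{prop:par}. So $\{K_1,K_2\}$ is not an odd pair.

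Now let $S_1,S_2$ be disjoint maximal cliques of $\overline{G}$, that is, maximal stable sets of $G$, and put $S=S_1\cup S_2$. Every edge of $G|S$ joins $S_1$ to $S_2$, and there is such an edge because $S_2$ is maximal. It suffices to find an edge $xy$ of $G|S$ and a vertex $w\notin S$ adjacent to neither $x$ nor $y$, for then $x\d w\d y$ is an even external path in $\overline{G}$.

Suppose that an edge $xy$ of $G|S$ lies within a piece $F^i$. Choose $k\notin\{i,\infty\}$ with the parity of $i$. Since $F^k$ contains a triangle, it has a vertex $w\notin S$, and $w$ is as required. So we may assume that no piece contains an edge of $G|S$. Take an edge $xy$ of $G|S$, with $x\in F^i$, $y\in F^j$, and $i\to j$. By symmetry, $x$ is the vertex $a_1$ or $b_1$ of $F^i$. The vertices $c_3,c_4$ of $F^i$ are then adjacent to neither $x$ nor $y$. They are adjacent to each other, so one of them lies outside $S$ and serves as $w$.
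\end{proof}

\section{Embedding Berge Graphs}\label{sec:embed}

It remains to show that the graph $J$ of Section~\ref{sec:counter} can be chosen to contain any given Berge graph.

\subsection{Destroying an Even Pair}
Call a graph $G$ \emph{admissible} if it is Berge and both $G$ and $\overline{G}$ are $2$-connected. Let $\{u,v\}$ be an even pair of such a graph. The \emph{extension of $G$ at $(u,v)$} is the following graph $G'$. Put $u_1=u$, and add a vertex $u_2$ adjacent to $u$ and to all neighbors of $u$. Then add a set $Z=\{p_1,p_2,q_1,q_2\}$ of four vertices, the edges that make $\{u_1,p_1,q_1\}$ and $\{u_2,p_2,q_2\}$ triangles, and the edges $p_1p_2$, $q_1q_2$, $vp_1$, $vp_2$.

The set $Z\cup\{u_1,u_2\}$ induces an antihole of length six, which we call $M$. Exchanging the subscripts $1$ and $2$ is an automorphism of $G'$. Deleting $Z$ and either one of $u_1,u_2$ leaves a copy of $G$.

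\begin{prop}\label{prop:ext}
With the notation above, the following statements hold.
\begin{enumerate}
\item $G'$ is admissible.
\item Every even pair of $G'$ is either an even pair of $G$ other than $\{u,v\}$, or has the form $\{u_2,w\}$, where $w\neq v$ and $\{u,w\}$ is an even pair of $G$.
\item If $\overline{G}$ has no even pair, then $\overline{G'}$ has no even pair.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Add the new vertices in the order $u_2,p_1,p_2,q_1,q_2$. Each has at least two neighbors and two nonneighbors among the vertices already present, so $G'$ and $\overline{G'}$ are $2$-connected.

Suppose that $K$ is an odd hole or odd antihole of $G'$. Since $\{u_1,u_2\}$ is homogeneous in $G'\setminus Z$ and $G$ is Berge, $K$ meets $Z$. No vertex of $Z$ has a path of length three in its neighborhood, so $K$ is a hole. Let $W=V(G)\setminus\{u,v\}$. The vertex $v$ is simplicial in $G'\setminus W$, and $M$ has no odd hole, so $K$ meets $W$. Now $Z$ is anticomplete to $W$, and $u_1$ is adjacent to $u_2$. Therefore $K$ contains $v$ and meets $\{u_1,u_2\}$, and $K\setminus\{u_1,u_2,v\}$ consists of one path in $Z$ and one path in $W$. The latter contains a common neighbor of $u_1$ and $u_2$, so $K$ contains only one of these two vertices, say $u_1$. Thus $K$ is the union of a path of $G$ from $u$ to $v$ with one of $u_1\d p_1\d v$ and $u_1\d q_1\d q_2\d p_2\d v$. All of these paths are even, a contradiction.

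(2) The path $u_1\d u_2\d p_2\d v$ is odd. By symmetry, and since $G'$ contains the two copies of $G$, it remains to show that neither $p_1$ nor $q_1$ is in an even pair. Any two nonadjacent vertices of $M$ are joined by a path of length three in $M$. So let $w\in V(G)\setminus\{u\}$. There is a path $Q$ from $v$ to $w$ in $G\setminus\{u\}$, and the paths $q_1\d p_1\d Q$ and $q_1\d q_2\d p_2\d Q$ have different parity. If $w$ is nonadjacent to $p_1$, then $w\neq v$, and there is a path $u\d Q'$ from $u$ to $w$ in $G\setminus\{v\}$. The paths $p_1\d u_1\d Q'$ and $p_1\d p_2\d u_2\d Q'$ have different parity.

(3) The ends of an edge in either copy of $G$ are joined by an odd path in the complement of that copy. Up to symmetry, the remaining edges of $G'$ are the middle edges of the paths
\begin{gather*}
p_1\d u_1\d u_2\d q_2,\qquad u_1\d p_1\d p_2\d q_2,\qquad u_1\d q_1\d q_2\d p_2,\\
u_2\d u_1\d p_1\d v,\qquad v\d p_1\d q_1\d q_2,\qquad x\d u_1\d q_1\d q_2,\qquad y\d v\d p_1\d q_1,
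\end{gather*}
where $x$ and $y$ are neighbors in $G$ of $u$ and $v$, respectively. So these edges are central.
\end{proof}

An extension may increase the number of even pairs, so the order in which they are treated matters.

\begin{theorem}\label{thm:embed}
Every Berge graph is an induced subgraph of a Berge graph $J$ such that neither $J$ nor $\overline{J}$ has an even pair.
\end{theorem}

\begin{proof}
We first show that finitely many extensions turn any admissible graph into a graph with no even pair. Give its vertices distinct labels $1,\dots,n$. In an extension at $(u,v)$, let $u_2$ inherit the label of $u$, and leave $Z$ unlabeled. By Proposition~\ref{prop:ext}(2), every even pair at every stage consists of two labeled vertices with different labels. Moreover, once a label occurs in no even pair, this remains so.

Treat the labels $i=1,\dots,n$ in turn. As long as there is an even pair $\{u,v\}$ in which $v$ has label $i$, extend at $(u,v)$. For a labeled vertex $w$, let $d(w)$ be the number of vertices with label $i$ that form an even pair with $w$, and consider the sum of $3^{d(w)}$ over all labeled vertices. The extension creates no vertex with label $i$. By Proposition~\ref{prop:ext}(2), it replaces the term $3^{d(u)}$ by two terms, each at most $3^{d(u)-1}$, and it increases no other term. So the sum decreases, and after finitely many steps the label $i$ occurs in no even pair. This proves the assertion.

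Now let $H$ be a Berge graph with at least one vertex. Replace one vertex of a hole of length six by a copy of $H$, complete to the two neighbors of that vertex. The resulting graph and its complement are $2$-connected, and it is Berge because $V(H)$ is homogeneous. By a sequence of extensions we obtain an admissible graph $H_1$ that contains $H$ and has no even pair. The graph $\overline{H_1}$ is admissible too, so a second sequence of extensions turns it into an admissible graph $H_2$ with no even pair. By Proposition~\ref{prop:ext}(3), $\overline{H_2}$ has no even pair either. Take $J=\overline{H_2}$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:berge}, \ref{prop:noeven}, and \ref{prop:noodd}, every graph $G_t(J)$ is a $t$-connected counterexample to Conjecture~\ref{conj}. If $J$ has no vertices, then $G_t(J)$ has $32t$ vertices and clique number five, which proves the first statement. For the second, choose $J$ by Theorem~\ref{thm:embed} so that it contains the given Berge graph.
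\end{proof}

We do not know whether Conjecture~\ref{conj} has a counterexample with clique number at most four.

\end{document}
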